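\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{Low-frequency cloaking of every order due to wire-and-loop particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A frequency-independent cloak is S-vanishing of order $N$ if it reduces the far field of an object to $o(\omega^{2N})$ as $\omega\to0$. Such cloaks were introduced, in the form of concentric layers, to improve near-cloaking by changes of variables. Whether they exist for every $N$ was left open, and this paper answers the question. For a perfectly conducting ball, concentric coatings reach order one and never order two, whatever the number of layers and their contrast. For a sound-hard obstacle, order two is out of reach for cloaks of any shape. In contrast, electromagnetic cloaks of every order exist once spherical symmetry is abandoned. They consist of finitely many insulated bent wires and weak inclusions, all with positive isotropic parameters. They need not surround the object, and they are nonmagnetic if the object is. Each wire carries a single mode, which radiates as a coupled system of electric and magnetic dipoles. A dilute collection of these particles can cancel any finite part of the low-frequency expansion exactly.
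\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35Q61, 35R30, 35C20, 78A45.

\medskip
\noindent\textbf{Keywords.} Cloaking, S-vanishing structures, chiral particles, electric and magnetic dipoles, point interaction approximation, low-frequency scattering.

\section{Introduction}

A change of variables that blows up a point to a ball produces a perfect cloak, but with singular material parameters \cite{GLU,PSS}. The singularity is avoided by blowing up a small ball instead \cite{KOVW}. The resulting near-cloak scatters exactly as the small ball does. Its quality is therefore decided by a low-frequency scattering problem.

Ammari, Kang, Lee and Lim proposed to coat the small ball so that the first terms of its low-frequency expansion vanish. They treated the conductivity equation in \cite{AKLL1}, the Helmholtz equation in \cite{AKLL2} and, with Yu, Maxwell's equations in \cite{AKLLY}. In the last two cases the coating is called an \emph{S-vanishing structure of order $N$}. It is made of concentric layers with positive, frequency-independent parameters, and every increase of $N$ gains two powers of the small radius. The parameters must solve a nonlinear system, which has $N(N+1)$ equations in the electromagnetic case. Designs of low order were computed numerically in \cite{AKLL2,AKLLY}, and existence for general $N$ was left open. We know of no later resolution. The static problem of \cite{AKLL1} is of a different nature and is not discussed here.

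Cancelling the dipole moments of a particle by a coating is a classical idea \cite{Kerker,AE}. It is also known that causality limits broadband cancellation, through sum rules and bounds on Herglotz functions \cite{Purcell,MA,CM,CMW}. These bounds involve the high-frequency behavior of the materials. They do not decide the present question, in which the local wave speed may exceed that of the background (see \cite{Norris} for this point in acoustics).

The answer has three parts.
\begin{itemize}
\item For Maxwell's equations, S-vanishing structures of every order exist if they are not required to be concentric (Theorem \ref{thm:main}).
\item Concentric S-vanishing coatings of a perfectly conducting ball exist if and only if $N=1$ (Theorem \ref{thm:layer}).
\item For a sound-hard obstacle, order two is impossible for concentric layers in every dimension $d\ge2$, and for cloaks of any shape and anisotropy in dimension three (Theorem \ref{thm:sound}).
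\end{itemize}
In particular, a numerically computed layered design of order two can only be an approximate solution.

The construction uses point interactions, following the work of Ammari, Wu and Yu on double-negative media \cite{AWY}. In their work, chirality makes one mode of a dielectric particle radiate as an electric and a magnetic dipole together. The response of the mode has rank one and is large compared with the volume of the particle, and the responses of a dilute collection are added by Foldy's point interaction approximation \cite{Foldy}. We obtain a similar rank-one response from the current in an insulated wire. A segment joined to a loop is the classical chiral particle \cite{JMP}. By bending the wire further, one current can drive dipoles at many distant points. We prove that these rank-one responses, together with those of weak inclusions, positively span all low-frequency responses.

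Three other ideas are borrowed. Thin fibers are known to produce nonlocal responses; see \cite{CS} for conduction and \cite{MS} for a formal theory of electromagnetic circuits. A fixed point argument is used in \cite{BCN} to cancel finitely many far-field values exactly. Finally, the positive quantity behind Theorem \ref{thm:sound} is a scattering analogue of the sign of the Burnett tensor in periodic homogenization \cite{COV}.

Section \ref{sec:prelim} sets up the scattering problem. Section \ref{sec:wire} derives the response of one wire. Section \ref{sec:cluster} treats a collection of particles and constructs the cloaks. Section \ref{sec:nogo} contains the two impossibility results. The response of a conducting ball is computed in Appendix \ref{app:ball}.

\section{Electromagnetic scattering at low frequencies}\label{sec:prelim}

\subsection{Maxwell's equations and S-vanishing structures}

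The permittivity $\epsilon$ and the permeability $\mu$ are real symmetric matrix fields. They are bounded, measurable, uniformly positive, independent of $\omega$, and equal to the identity outside a bounded set. The medium may also contain a perfectly conducting ball. With $F=iH$ and $\Psi=(E,F)$, Maxwell's equations read
\begin{equation}\label{maxwell}
\cC\Psi=\omega M\Psi,\qquad
\cC=\begin{pmatrix}0&\curl\\ \curl&0\end{pmatrix},\qquad
M=\begin{pmatrix}\epsilon&0\\0&\mu\end{pmatrix}.
\end{equation}
The vacuum plane waves are $fe^{i\omega\theta\cdot x}$, where $|\theta|=1$ and $f$ belongs to
\[
V_\theta=\{(p,i\theta\times p):\ p\in\mathbb{C}^3,\ p\cdot\theta=0\}.
\]
Their complex conjugates are again plane waves. For $\omega>0$ the outgoing scattered field behaves like $|x|^{-1}e^{i\omega|x|}\Psi_\infty(x/|x|)$. Since the coefficients are real, Rellich's lemma shows that $\Psi_\infty$ is uniquely determined by the incident wave \cite{CK}.

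We call the medium \emph{S-vanishing of order $N$} if $\Psi_\infty=o(\omega^{2N})$ as $\omega\to0$, uniformly over incident plane waves with $|f|=1$. For a concentric coating this means that the Mie coefficients are $o(\omega^{2N+1})$, which gives the equations of \cite{AKLLY}.

\subsection{Lippmann--Schwinger representation and the response of a particle}

Write $e^{i\omega|x|}/(4\pi|x|)=g^s+ig^r$, where $g^s=\cos(\omega|x|)/(4\pi|x|)$ and $g^r=\sin(\omega|x|)/(4\pi|x|)$. For a compactly supported pair of vector fields $P$, set
\[
\cG^{s}P=(\omega^2+\nabla\dv+\omega\cC)(g^{s}*P),\qquad
\cG^{r}P=(\omega^2+\nabla\dv+\omega\cC)(g^{r}*P).
\]
Then $(\cC-\omega)\cG^sP=\omega P$, the field $\cG^rP$ solves the vacuum equations, and $(\cG^s+i\cG^r)P$ is outgoing. Let $\pi_\theta$ be the orthogonal projection onto $V_\theta$. For $\omega>0$ and $\varphi(\theta)\in V_\theta$, define
\[
\cH\varphi(x)=\int_{S^2}\varphi(\theta)e^{i\omega\theta\cdot x}d\theta,\qquad
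\cH^*P(\theta)=\pi_\theta\int P(y)e^{-i\omega\theta\cdot y}dy.
\]
We have $g^r=\frac{\omega}{16\pi^2}\int_{S^2}e^{i\omega\theta\cdot x}d\theta$, and $\omega^2+\nabla\dv+\omega\cC$ acts on $e^{i\omega\theta\cdot x}$ as $2\omega^2\pi_\theta$. Hence
\begin{equation}\label{far}
\cG^r=\frac{\omega^3}{8\pi^2}\cH\cH^*,\qquad
\big((\cG^s+i\cG^r)P\big)_\infty=\frac{\omega^2}{2\pi}\cH^*P.
\end{equation}

Consider a particle occupying a compact subset of a bounded open set $O$. Let $\cS(O)$ be the Banach space of pairs $\Psi=(E,F)\in C^1(\overline O)$ with $\dv E=\dv F=0$. The \emph{response} of the particle is a linear map $R(\omega)$ from $\cS(O)$ to sources supported in $O$, with the following property. If $\Psi$ solves the vacuum equations in $O$, then $\Psi+\cG^sR\Psi$ solves the equations in the presence of the particle.

We identify $R$ with the bilinear form $\langle\Psi',R\Psi\rangle=\int\Psi'\cdot R\Psi$, without conjugation. Norms and error terms for responses refer to this form on $\cS(O)$. We call $R$ \emph{admissible} if it is analytic for $|\omega|<1$, symmetric, real for real $\omega$, and satisfies
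\begin{equation}\label{parity}
\Sigma R(\omega)\Sigma=R(-\omega),\qquad\text{where }\Sigma(E,F)=(E,-F).
\end{equation}
The operator $\cG^s$ has these four properties.

For a penetrable particle, let $\chi=M-I$ and let $K$ be its support. The source $P=R\Psi$ is found from the Lippmann--Schwinger equation $P=\chi(\Psi+\cG^sP)$ in $L^2(K)$. We decompose
\[
\cG^s=-\Pi+W(\omega),
\]
where $\Pi$ projects each of the two components onto gradients in $L^2(\R^3)$. On bounded sets, and uniformly for $|\omega|<1$, the kernel of $W$ is $O(|x-y|^{-2})$, and its two diagonal blocks are $O(|x-y|^{-1})$.

The static equation $P=\chi(f-\Pi P)$ has the unique solution
\begin{equation}\label{T}
Tf=\chi(f+\nabla\phi),\qquad \dv(M\nabla\phi)=-\dv(\chi f),\quad\nabla\phi\in L^2(\R^3).
\end{equation}
The operator $T$ is real and symmetric. Suppose that the eigenvalues of $M$ lie in $[\kappa^{-1},\kappa]$. Then $|\chi|\le\kappa$ and $|\chi M^{-1/2}|^2\le\kappa$, so the energy estimate gives $\|T\|\le2\kappa$ on $L^2(K)$. The full equation is $P=T(\Psi+WP)$. If $\|T\|\,\|W\|\le1/2$ on $L^2(K)$, the response is therefore admissible and equals
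\begin{equation}\label{R}
R=T+TW(1-TW)^{-1}T.
\end{equation}
When $\mu=1$, only the first diagonal block of $W$ enters.

From now on $\delta>0$ is small and
\[
\tau=\delta^{5/4}.
\]
A parameter $t$ will range over a fixed compact subset of $(0,\infty)$. Constants do not depend on $\delta$, $t$ or $\omega$. Two kinds of particles can be treated at once.

\medskip\noindent\emph{The object.} It is either a perfectly conducting ball of radius $\delta$ centered at the origin, or a fixed penetrable medium scaled by $\delta$, with parameters $\epsilon_0(x/\delta)$ and $\mu_0(x/\delta)$. In the second case $\|T\|=O(1)$, $\|W\|=O(\delta)$ and $|K|=O(\delta^3)$, so that
\begin{equation}\label{object}
\|R\|=O(\delta^3).
\end{equation}
Appendix \ref{app:ball} gives an admissible response with the same bound in the first case.

\medskip\noindent\emph{A weak inclusion.} Let $\epsilon=1-t\tau$ in a fixed ball $D$, and $\mu=1$. A Neumann series gives
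\begin{equation}\label{weak}
\langle\Psi',R\Psi\rangle=-t\tau\int_DE\cdot E'+O(\tau^2).
\end{equation}

\section{Derivation of the one-mode approximation}\label{sec:wire}

Let $\gamma:[0,L]\to O$ be a smooth embedded arc, parametrized by length, and put
\[
\ell_\gamma(E)=\int_0^LE(\gamma(s))\cdot\gamma'(s)\,ds.
\]
Extend $\gamma$ to a smooth embedded closed curve, and choose a smooth orthonormal normal frame $n_1,n_2$ along it. We use the tubular coordinates $x=\gamma(s)+y_1n_1(s)+y_2n_2(s)$. Let $Z_k=\{0<s<L,\ |y|<k\delta\}$ for $k=1,2$. The \emph{insulated wire} along $\gamma$ has $\mu=1$ and
\begin{equation}\label{wire}
\epsilon=\frac{t\tau L}{\pi\delta^2}\ \text{ in }Z_1,\qquad
\epsilon=\delta^{3/2}\ \text{ in }Z_2\setminus Z_1,\qquad
\epsilon=1\ \text{ elsewhere}.
\end{equation}
The core has capacitance $t\tau$. This is much larger than the leakage through the sheath, of order $\delta^{3/2}$, and much smaller than the capacitance of the two bare ends, of order $\delta$.

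\subsection{The static energy}

\begin{lemma}\label{lem:static}
Let $E$ be real and divergence free, with $\|E\|_{C^1(\overline O)}\le1$. Then
\[
\langle E,TE\rangle=t\tau\,\ell_\gamma(E)^2+O(\delta^{3/2}),\qquad
\|TE\|_{L^2}^2\le C\delta^{-1/4}.
\]
\end{lemma}

\begin{proof}
We first localize $E$. Let $b$ be the closed two-form dual to $E$. Set $h_\lambda(s,y)=(s,\lambda y)$ and $Y=y\cdot\partial_y$. Since $h_0^*b=0$, the one-form $a=\int_0^1\lambda^{-1}h_\lambda^*(\iota_Yb)\,d\lambda$ satisfies $da=b$ near the arc, and $|a|\le C|y|$. Take a cutoff $\eta_0$ equal to $1$ on $Z_2$, supported within distance $4\delta$ of the arc, with $|\nabla\eta_0|\le C/\delta$. The field $\tilde E$ dual to $d(\eta_0a)$ is divergence free in $\R^3$, equals $E$ on $Z_2$, and satisfies $\|\tilde E\|_{L^2}\le C\delta$.

The potential in \eqref{T} minimizes $\int\chi|E+\nabla\phi|^2+\int|\nabla\phi|^2$, and the minimum is $\langle E,TE\rangle$. As $\int\tilde E\cdot\nabla\phi=0$, we obtain
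\begin{equation}\label{energy}
\langle E,TE\rangle=\mathcal E-\|\tilde E\|_{L^2}^2,\qquad
\mathcal E=\min_\phi\int_{\R^3}\epsilon|\tilde E+\nabla\phi|^2.
\end{equation}
Write $V=\ell_\gamma(E)$.

\emph{Upper bound.} Let $\psi(s)=Vs/L-\int_0^sE(\gamma)\cdot\gamma'$ on $[0,L]$. It vanishes at both ends, and we extend it by zero. Let $\eta$ equal $1$ on $Z_1$, be supported in $\{-\delta\le s\le L+\delta,\ |y|\le2\delta\}$, and satisfy $|\nabla\eta|\le C/\delta$. Take
\[
\phi=\eta\,\Big(\psi(s)-\sum_{i=1}^2y_i\,E(\gamma(s))\cdot n_i(s)\Big).
\]
In $Z_1$ we have $\tilde E+\nabla\phi=(V/L)\gamma'+O(\delta)$, so the core contributes $t\tau V^2+O(\delta\tau)$. In the sheath $|\nabla\phi|\le C/\delta$, and the contribution is $O(\delta^{3/2})$. Outside $Z_2$ the gradient is bounded and supported in a set of volume $O(\delta^3)$, and the contribution is $O(\delta^2)$. Thus $\mathcal E\le t\tau V^2+C\delta^{3/2}$.

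\emph{Lower bound.} Along the closed curve, put $r(s)=\delta+c\,\mathrm{dist}(s,[0,L])$ with $c>0$ small and fixed. In the coordinates $(s,y)$ the field
\[
\frac{1}{\pi r^2}\Big(1,\ \frac{r'}{r}\,y\Big)\mathbf 1_{\{|y|<r(s)\}}
\]
is divergence free in the sense of distributions. So is its Piola transform $j$ in $\R^3$. The field $j$ vanishes in the sheath and equals $(\pi\delta^2)^{-1}(\gamma'+O(\delta))$ in $Z_1$. Outside $Z_2$ it satisfies $\int|j|^2\le C\int r^{-2}ds\le C/\delta$, the last integral being over the added part of the curve. Therefore
\[
\int\frac{|j|^2}{\epsilon}=\frac{1+O(\delta^{1/4})}{t\tau},\qquad
\int j\cdot\tilde E=V+O(\delta^{1/2}).
\]
Since $\int j\cdot\nabla\phi=0$, the Cauchy--Schwarz inequality gives $\mathcal E\ge t\tau V^2-C\tau\delta^{1/4}$. Together with \eqref{energy}, this proves the first claim.

Finally, $\|TE\|_{L^2}^2\le\sup(\chi^2/\epsilon)\,\mathcal E\le C\delta^{-3/2}\tau=C\delta^{-1/4}$.
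\end{proof}

\subsection{Small volume expansion}

\begin{theorem}\label{thm:wire}
For small $\delta$ the response of the insulated wire is admissible and depends continuously on $t$. Uniformly for $|\omega|<1$,
\begin{equation}\label{onemode}
\langle\Psi',R(\omega)\Psi\rangle=t\tau\,\ell_\gamma(E)\,\ell_\gamma(E')+O(\delta^{3/2}).
\end{equation}
\end{theorem}

\begin{proof}
We have $\|T\|\le2\delta^{-3/2}$. By Schur's test, the first diagonal block of $W$ has norm at most
\[
C\sup_x\int_{Z_2}\frac{dy}{|x-y|}\le C\delta^2|\log\delta|
\]
on $L^2(Z_2)$. Hence \eqref{R} applies, and it gives admissibility and continuity in $t$. By Lemma \ref{lem:static}, the second term of \eqref{R} contributes at most
\[
C\delta^2|\log\delta|\,\|TE\|_{L^2}\|TE'\|_{L^2}\le C\delta^{7/4}|\log\delta|
\]
for fields of unit norm. The first term is given by Lemma \ref{lem:static} and polarization.
\end{proof}

\begin{rmk}
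Suppose that $\gamma$ contains a short segment $c$ at $x$ and a small loop with vector area $c'$ at $y$, joined by a pair of nearly coincident leads. For a vacuum solution, $\ell_\gamma(E)\approx c\cdot E(x)+\omega\,c'\cdot F(y)$. One dielectric mode thus drives an electric and a magnetic dipole, as in \cite{AWY}, and the two dipoles may be far apart.
\end{rmk}

Exchanging $\epsilon$ and $\mu$ gives \emph{magnetic} wires and inclusions. They satisfy \eqref{onemode} and \eqref{weak} with $F$ in place of $E$.

\section{Point interactions and S-vanishing structures of every order}\label{sec:cluster}

Fix $N\ge1$. Let $\cP$ be the space of real divergence-free polynomial vector fields of degree at most $2N$. Let $X_0$ be the finite-dimensional space of symmetric bilinear forms on $\cP$, identified with quadratic forms.

\subsection{Reduction to finitely many equations}

Consider finitely many particles in fixed sets $O_j$ with disjoint closures. Assume that their responses are admissible and satisfy $\|R_j\|\le C\tau$ for $|\omega|<1$. Given a smooth divergence-free pair $\Psi^0$, the point interaction system is
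\begin{equation}\label{foldy}
P_j=R_j\Big(\Psi^0+\sum_{k\ne j}\cG^sP_k\Big).
\end{equation}
Off the diagonal, the kernel of $\cG^s$ is smooth and divergence free in both variables. It therefore defines a bounded analytic map from the dual of $\cS(O_k)$ to $\cS(O_j)$. For small $\tau$, a Neumann series solves \eqref{foldy}. Write $\sum_jP_j=\bR\Psi^0$. The series shows that $\bR$ is admissible and that
\begin{equation}\label{add}
\bR=\sum_jR_j+O(\tau^2).
\end{equation}
If $\Psi^0$ is a vacuum solution, then $\Psi^0+\cG^s\bR\Psi^0$ solves the equations of the whole collection exactly.

Expand $\bR=\sum_n\omega^n\bR^{(n)}$, and define the frequency-independent form
\begin{equation}\label{B}
\mathcal B(\Psi,\Psi')=\frac12\sum_{n=0}^{2N}\Big(\langle\Psi',\bR^{(n)}\cC^n\Psi\rangle+\langle\cC^n\Psi',\bR^{(n)}\Psi\rangle\Big).
\end{equation}
It is real and symmetric. By \eqref{parity} and $\Sigma\cC\Sigma=-\cC$, it is unchanged when $\Sigma$ is applied to both arguments. It therefore has no terms coupling $E$ with $F$, and its restriction to polynomials is an element
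\[
B=(B_e,B_m)\in X_0\times X_0.
\]
If all particles are penetrable with $\mu=1$, then $\bR$ acts only on $E$ and is even in $\omega$. In that case $B_m=0$.

\begin{prop}\label{prop:reduce}
If $B=0$, then the collection is S-vanishing of order $N$.
\end{prop}

\begin{proof}
Let $\Psi,\Psi'$ be plane waves of unit amplitude. Since $\cC^n\Psi=\omega^n\Psi$, we have $\langle\Psi',\bR\Psi\rangle=\mathcal B(\Psi,\Psi')+O(\omega^{2N+1})$. On bounded sets, a plane wave differs from its Taylor polynomial of degree $2N$ by $O(\omega^{2N+1})$ in every $C^k$ norm. The components of this polynomial lie in $\cP+i\cP$. Hence $B=0$ implies
\begin{equation}\label{small}
\langle\Psi',\bR\Psi\rangle=O(\omega^{2N+1}),
\end{equation}
uniformly in the two waves. For an incident plane wave $\Psi^{in}$ and small $\omega>0$, the equation
\[
\varphi=\cH^*\bR\Psi^{in}+\frac{i\omega^3}{8\pi^2}\,\cH^*\bR\cH\varphi
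\]
then has a solution with $\|\varphi\|_{L^\infty(S^2)}=O(\omega^{2N+1})$. Put $\Psi^0=\Psi^{in}+\frac{i\omega^3}{8\pi^2}\cH\varphi$ and $P=\bR\Psi^0$, so that $\cH^*P=\varphi$. By \eqref{far},
\[
\Psi^0+\cG^sP=\Psi^{in}+(\cG^s+i\cG^r)P.
\]
This is the scattering solution, and its far field is $\omega^2\varphi/(2\pi)=O(\omega^{2N+3})$.
\end{proof}

\subsection{Exact cancellation}

The next lemma says that wires and inclusions can move $B$ in every direction.

\begin{lemma}\label{lem:cone}
Let $U$ be an open ball. There are finitely many pairwise disjoint smooth embedded arcs and closed balls in $U$ with the following property. The associated forms $q_j\in X_0$, given by
\[
q(p)=\ell_\gamma(p)^2\ \text{ for an arc }\gamma,\qquad
q(p)=-\int_D|p|^2\ \text{ for a ball }D,
\]
span $X_0$ and satisfy $\sum_jt_j^0q_j=0$ for some numbers $t_j^0>0$.
\end{lemma}

\begin{proof}
A linear functional on $X_0$ is a symmetric bilinear form $Q$ on $\cP^*$, whose value on $\ell^2$ is $Q(\ell,\ell)$. Put $e_{x,c}(p)=c\cdot p(x)$. The functionals $e_{x,c}$ with $x\in U$ span $\cP^*$. Let $c_1,c_2,c_3$ be an orthonormal basis of $\R^3$. Suppose that $Q$ is nonnegative on all the forms $\ell_\gamma^2$ and $-|p(x)|^2$, that is,
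\begin{equation}\label{dual}
Q(\ell_\gamma,\ell_\gamma)\ge0\ \text{ for all arcs in }U,\qquad
\sum_{i=1}^3Q(e_{x,c_i},e_{x,c_i})\le0\ \text{ for all }x\in U.
\end{equation}
We show that $Q=0$. In three dimensions every piecewise smooth path is a $W^{1,1}$ limit of smooth embedded arcs. So the first inequality holds for all such paths in $U$.

Let $\mathcal L$ be the span of the functionals $p\mapsto c'\cdot\curl p(y)$ with $y\in U$. It is the annihilator of the curl-free elements of $\cP$, which are gradients of harmonic polynomials. Fix $x\in U$, $c\in\R^3$ and $\lambda=\sum_kc'_k\cdot\curl(\cdot)(y_k)\in\mathcal L$. For small $\sigma>0$, form the following path. For each $k$, go from $x$ to a circle centered at $y_k$ with vector area $\sigma c_k'$, run once around it, and return the same way. Then go straight from $x$ to $x+\sigma c$. By Stokes' theorem,
\[
\ell_\gamma=\sigma(e_{x,c}+\lambda)+o(\sigma).
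\]
Hence $Q$ is positive semidefinite on the linear space $\mathcal L+\{e_{x,c}:c\in\R^3\}$. The second inequality in \eqref{dual} now forces $Q(e_{x,c_i},e_{x,c_i})=0$ for each $i$. By the Cauchy--Schwarz inequality, $Q(e_{x,c_i},\lambda)=0$ for all $\lambda\in\mathcal L$. As $x$ is arbitrary, $\mathcal L$ lies in the kernel of $Q$.

It follows that $Q(\ell,\ell)=\sum_ks_k\,\ell(\nabla h_k)^2$, with signs $s_k=\pm1$ and harmonic polynomials $h_k$. Taking a path from $y$ to $x$ gives
\[
\Gamma(x,y):=\sum_ks_k\big(h_k(x)-h_k(y)\big)^2\ge0\qquad(x,y\in U).
\]
Moreover,
\[
\Delta_x\Gamma=2\sum_ks_k|\nabla h_k(x)|^2=2\sum_iQ(e_{x,c_i},e_{x,c_i})=0.
\]
Thus $\Gamma(\cdot,y)$ is a nonnegative harmonic function in $U$ that vanishes at $y$. So $\Gamma\equiv0$. Differentiating once in $x$ and once in $y$ gives $Q(e_{x,c},e_{y,c'})=0$, whence $Q=0$.

The convex cone generated by the forms $\ell_\gamma^2$ and $-|p(x)|^2$ lies in no closed half-space, so it is all of $X_0$. Hence $0$ is interior to the convex hull of finitely many of these forms. This property survives small perturbations. We may therefore make the arcs and points pairwise disjoint, and then replace $|p(x)|^2$ by its mean over a small ball. An interior point of the convex hull of a finite set is a combination of all its points with positive weights, which finishes the proof.
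\end{proof}

\begin{theorem}[Cloaks of every order]\label{thm:main}
Let $N\ge1$, and let $U$ be an open ball whose closure does not contain the origin. Let the object be a perfectly conducting ball of radius $\delta$, or a fixed penetrable medium scaled by $\delta$. For every sufficiently small $\delta$ there is a finite collection of insulated wires and weak inclusions in $U$ which, together with the object, is S-vanishing of order $N$. Its permittivity and permeability are scalar, positive, piecewise constant and independent of $\omega$. If the object is penetrable and $\mu_0=1$, the collection can be chosen with $\mu=1$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:cone} in two disjoint balls contained in $U$. Use the arcs and balls of the first for electric particles, and those of the second for magnetic particles. We obtain forms $q_1,\dots,q_J$ spanning $X=X_0\times X_0$, and $t^0\in(0,\infty)^J$ with $\sum_jt^0_jq_j=0$. In the nonmagnetic case, use only the electric particles and take $X=X_0\times\{0\}$. Fix neighborhoods of the arcs, the balls and the origin with disjoint closures.

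Give the $j$th particle the parameter $t_j$. We combine \eqref{object}, \eqref{weak}, \eqref{onemode} and \eqref{add} with Cauchy's estimates in $\omega$. The coefficient $\bR^{(0)}$ is the sum of the leading terms in \eqref{weak} and \eqref{onemode}, up to $O(\delta^{3/2})$. The coefficients $\bR^{(n)}$ with $1\le n\le2N$ are $O(\delta^{3/2})$. Hence $B=B(t)\in X$ is continuous in $t$, and
\begin{equation}\label{Bt}
\tau^{-1}B(t)=\sum_jt_jq_j+O(\delta^{1/4}),
\end{equation}
uniformly on compact subsets of $(0,\infty)^J$.

Choose an affine map $\xi\mapsto t(\xi)$ from $X$ to $\R^J$ with $t(0)=t^0$ and $\sum_jt_j(\xi)q_j=\xi$. Choose $r_*>0$ such that all $t_j(\xi)$ are positive for $|\xi|\le r_*$. By \eqref{Bt}, for small $\delta$ the continuous map
\[
\xi\longmapsto\xi-\tau^{-1}B(t(\xi))
\]
sends the ball $|\xi|\le r_*$ into itself. Brouwer's theorem gives a fixed point, at which $B=0$. Proposition \ref{prop:reduce} applies.
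\end{proof}

\begin{rmk}
The S-vanishing property is invariant under dilations. Thus an object of unit size is hidden to order $N$ by an isotropic cloak placed in $\delta^{-1}U$.
\end{rmk}

\begin{rmk}
For the conducting ball, take $U\subset\{|x|<2\}$. Blow up the ball of radius $\delta$ to the unit ball by a diffeomorphism that is the identity for $|x|\ge2$. The far field does not change. We obtain a bounded, uniformly positive, anisotropic cloak of order $N$ in the shell $1<|x|<2$. If the structure is first shrunk by a further factor $\eta$, as in \cite{AKLLY}, the resulting near-cloak has far field $o(\eta^{2N+1})$ at any fixed frequency.
\end{rmk}

\section{Concentric coatings and sound waves}\label{sec:nogo}

\subsection{Concentric coatings of a conducting ball}

Let the ball $|x|\le r_0$ be perfectly conducting. Let $\epsilon(r)$ and $\mu(r)$ be scalar, measurable, bounded above and below by positive constants, and equal to $1$ for $r>r_1$. Put $z=\omega^2$. The TE and TM modes of degree $n\ge1$ are governed by
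\begin{equation}\label{radial}
\begin{aligned}
(u_n'/\mu)'&=\Big(\frac{n(n+1)}{\mu r^2}-z\epsilon\Big)u_n,&\qquad u_n(r_0)&=0,\\
(v_n'/\epsilon)'&=\Big(\frac{n(n+1)}{\epsilon r^2}-z\mu\Big)v_n,&\qquad (v_n'/\epsilon)(r_0)&=0.
\end{aligned}
\end{equation}
At $r=r_1$, the impedances $u_n'/(\mu u_n)$ and $v_n'/(\epsilon v_n)$ are analytic near $z=0$ and positive at $z=0$. The impedance of the regular vacuum solution $rj_n(\omega r)$ is
\[
m_n^0(z)=\frac{n+1}{r_1}-\frac{zr_1}{2n+3}+O(z^2).
\]
Matching to Bessel and Hankel functions shows that each Mie coefficient is comparable to $\omega^{2n+1}$ times the difference between the impedance and $m_n^0$. So order $N$ means that, for $1\le n\le N$, both impedances equal $m_n^0(z)+O(z^{N-n+1})$.

\begin{theorem}\label{thm:layer}
A concentric S-vanishing coating of order $N\ge1$ exists if and only if $N=1$.
\end{theorem}

\begin{proof}
With $f=(r_0/r_1)^3$, the single layer $\epsilon=(1-f)/(1+2f)$, $\mu=(2+f)/(2-2f)$ has both static impedances of degree one equal to $2/r_1$. It is therefore of order one.

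Suppose that some coating is of order two. Let $u,v$ be the solutions of \eqref{radial} with $n=1$ and $z=0$, normalized by $u(r_1)=v(r_1)=r_1^2$. Put $p=u'/\mu$ and $q=v'/\epsilon$. The functions $u,v,p,q$ are positive and increasing for $r>r_0$. Let $m=u_2'/(\mu u_2)$ and $\tilde m=v_2'/(\epsilon v_2)$ at $z=0$, viewed as functions of $r$. Define
\[
I=\int_{r_0}^r\mu v^2,\qquad \tilde I=\int_{r_0}^r\epsilon u^2,\qquad
K=\frac{3p}{u}-m,\qquad \tilde K=\frac{3q}{v}-\tilde m.
\]
By Green's identity, the $z$-derivatives at $0$ of the two impedances of degree one are $-\tilde I(r_1)/r_1^4$ and $-I(r_1)/r_1^4$. Order two thus gives $p=q=2r_1$ and $m=\tilde m=3/r_1$ at $r=r_1$, and
\begin{equation}\label{end}
I=\tilde I=r_1^5/5,\qquad K=\tilde K=3/r_1\qquad\text{at }r=r_1.
\end{equation}

\emph{Two differential inequalities.} The Riccati equation for $m$ is
\[
m'=\frac{6}{\mu r^2}-\mu m^2=\frac{3p'}{u}-\frac{m^2u'}{p}.
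\]
Consequently
\begin{equation}\label{K}
K'=u'\Big(\frac{6p}{u^2}-\frac{6K}{u}+\frac{K^2}{p}\Big),\qquad I'=\frac{v^2u'}{p}.
\end{equation}
The same equations hold for $\tilde K,\tilde I$, with $(u,p)$ and $(v,q)$ exchanged. As $r\downarrow r_0$, we have $K\sim2/\int_{r_0}^r\mu$ and $\tilde K\to0$. By \eqref{K}, both $K$ and $\tilde K$ are positive for $r>r_0$. For $S=IK$, the inequality of arithmetic and geometric means gives
\[
S'=u'\Big(\frac{K(v^2+S)}{p}+\frac{6pI}{u^2}-\frac{6S}{u}\Big)
\ge\frac{2u'}{u}\Big(\sqrt{6S(v^2+S)}-3S\Big).
\]
Introduce
\[
\alpha=\frac1v\sqrt{\tfrac53IK},\qquad
\beta=\frac1u\sqrt{\tfrac53\tilde I\tilde K},\qquad
h(\alpha)=\sqrt{10+6\alpha^2}-3\alpha.
\]
The last inequality and its counterpart for $\tilde I\tilde K$ become
\begin{equation}\label{ab}
\alpha'\ge h(\alpha)\frac{u'}{u}-\alpha\frac{v'}{v},\qquad
\beta'\ge h(\beta)\frac{v'}{v}-\beta\frac{u'}{u}.
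\end{equation}
As $r\downarrow r_0$, we have $\alpha^2\to10/3$ and $\beta^2\le\frac53\tilde K\int_{r_0}^r\epsilon\to0$. By \eqref{end}, $\alpha=\beta=1$ at $r=r_1$.

\emph{A barrier.} Let $\Phi=(5-\alpha)_+(5-\beta)_+$. Since $\sqrt{10/3}>9/5$, we have $\Phi<16$ near $r_0$, while $\Phi(r_1)=16$. Let $r_2\in(r_0,r_1]$ be the first point where $\Phi=16$. There $\alpha,\beta\le9/5$, so $\alpha,\beta<2$ on an interval to the left of $r_2$. On that interval \eqref{ab} yields
\[
-\Phi'\ge b(\alpha,\beta)\frac{u'}{u}+b(\beta,\alpha)\frac{v'}{v},\qquad
b(\alpha,\beta)=(5-\beta)h(\alpha)-(5-\alpha)\beta.
\]
Eliminating $\beta$ in favor of $\Phi$, we find
\[
b(\alpha,\beta)=\frac{16\sqrt{10+6\alpha^2}-(45+14\alpha+5\alpha^2)}{5-\alpha}
-(16-\Phi)\Big(1+\frac{h(\alpha)}{5-\alpha}\Big).
\]
The first term is nonnegative for $0\le\alpha\le2$, because
\[
256(10+6\alpha^2)-(45+14\alpha+5\alpha^2)^2=(\alpha-1)^2(535-190\alpha-25\alpha^2).
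\]
The same holds for $b(\beta,\alpha)$. The ratios $u'/u$ and $v'/v$ are nonnegative and bounded near $r_2$. Hence $(16-\Phi)'\ge-C(16-\Phi)$ almost everywhere just to the left of $r_2$. Gronwall's inequality gives $\Phi(r_2)<16$, a contradiction. Since every higher order implies order two, the proof is complete.
\end{proof}

\subsection{Sound-hard obstacles}

Let $D\subset\R^d$, $d\ge2$, be a nonempty smooth bounded open set with connected exterior. Consider
\begin{equation}\label{sound}
\dv(A\nabla u)+\omega^2\rho u=0\ \text{ in }\R^d\setminus\overline D,\qquad
\nu\cdot A\nabla u=0\ \text{ on }\partial D.
\end{equation}
The real symmetric matrix $A$ and the function $\rho$ are bounded, measurable and uniformly positive. They equal $I$ and $1$ for $|x|>r_1$. We assume that $A$ is H\"older continuous up to the boundary near at least one point $x_0\in\partial D$. This holds for every finite layering.

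If $D$ is a centered ball and $A$, $\rho$ are scalar and radial, order $N$ means the following. For $0\le n\le N$, the impedance of the mode of degree $n$ at $r_1$ equals its vacuum value up to $O(z^{N-n+1})$. For $d=2$ this is the condition of \cite{AKLL2}. Order one is reached by the single layer $A=(d-1+f)/((d-1)(1-f))$, $\rho=1/(1-f)$, where $f$ is the volume fraction of the core.

\begin{theorem}\label{thm:sound}
\begin{itemize}
\item[(i)] For $d=3$, the far field of \eqref{sound} cannot be $o(\omega^4)$ for all incident plane waves.
\item[(ii)] For every $d\ge2$, no concentric coating is S-vanishing of order two.
\end{itemize}
\end{theorem}

\begin{proof}
Assume the contrary, and put $k=i\omega$. For each unit vector $\theta$ we first find real functions $u_0=1,u_1,\dots,u_4$, locally in $H^1\cap L^\infty$ up to $\partial D$, with the following properties. They solve $\dv(A\nabla u_n)=\rho u_{n-2}$ with the Neumann condition, where $u_{-1}=u_{-2}=0$. Moreover,
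\begin{equation}\label{decay}
u_n=\frac{(\theta\cdot x)^n}{n!}+O(|x|^{n-d-3})\qquad\text{as }|x|\to\infty,
\end{equation}
and this estimate may be differentiated once.

In case (i), the static problem is uniquely solvable. By analytic Fredholm theory, the total field with incident wave $e^{k\theta\cdot x}$ is a convergent series $\sum k^nu_n$ with real coefficients and $u_0=1$. The $u_n$ are locally bounded by the De Giorgi--Moser estimate. Green's formula expands $u_n-(\theta\cdot x)^n/n!$ in decreasing powers of $|x|$, convergently for large $|x|$. A component of degree $l$ of the scattered field has the radial part $c(\omega)|x|^{-l-1}g_l(\omega|x|)$. Here $c$ is analytic, and $g_l$ is entire with $g_l(0)=1$. Its far field is a nonzero multiple of $\omega^lc(\omega)$, so the hypothesis gives $c=O(\omega^{5-l})$. The coefficient of $\omega^n$ therefore contains only powers $|x|^j$ with $j\le n-6$. This is \eqref{decay}.

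In case (ii), expand $e^{k\theta\cdot x}$ in partial waves. The wave of degree $l$ is $k^l$ times a series in $k^2$. Replace it, for $l\le4$, by the corresponding solution in the coated medium, and let $u_n$ be the coefficient of $k^n$ in the sum. For $l\le2$, normalize the two waves to agree at $r_1$. By hypothesis they then differ by $O(k^{6-l})$ for $r\ge r_1$. For $l=2$, the difference at order $k^4$ is harmonic there, and changing the normalization by a factor $1+ck^2$ makes it $O(|x|^{-d})$. For $l=3,4$, normalize so that the leading terms differ by $O(|x|^{2-d-l})$. Again \eqref{decay} holds.

Now define $S_1,\dots,S_4$ by the formal identity
\[
\log\sum_{n\le4}k^nu_n=\sum_{n=1}^4k^nS_n+O(k^5).
\]
Each $S_n$ is a polynomial in the $u_j$, homogeneous of degree $n$ when $u_j$ has weight $j$, and $S_1=u_1$. For $n\ge2$ it vanishes when $u_j=(\theta\cdot x)^j/j!$. Hence $S_3$ and $\nabla S_4$ are $O(|x|^{-d})$ by \eqref{decay}.

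Let $\phi\in H^1\cap L^\infty$ have bounded support. Test the equations with the formal series $\phi/\sum k^nu_n$. The orders $1$, $2$ and $4$ give
\begin{align}
\int A\nabla S_1\cdot\nabla\phi&=0,\label{o1}\\
\int A\nabla S_2\cdot\nabla\phi&=\int\phi\,(A\nabla S_1\cdot\nabla S_1-\rho),\label{o2}\\
\int A\nabla S_4\cdot\nabla\phi&=\int\phi\,(A\nabla S_2\cdot\nabla S_2+2A\nabla S_1\cdot\nabla S_3).\label{o4}
\end{align}
Using \eqref{o1} with the test function $\phi S_3$, we rewrite \eqref{o4} as
\[
\int\phi\,A\nabla S_2\cdot\nabla S_2=\int(A\nabla S_4+2S_3A\nabla S_1)\cdot\nabla\phi.
\]
Take $\phi=\phi_0(x/\Lambda)$, where $\phi_0\ge0$ is a smooth cutoff equal to $1$ near the origin. The right-hand side is $O(\Lambda^{-1})$, so $\nabla S_2=0$. Then \eqref{o2} gives, for every $\theta$,
\begin{equation}\label{eikonal}
A\nabla u_1\cdot\nabla u_1=\rho\qquad\text{almost everywhere}.
\end{equation}

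The function $u_1$ is the unique static solution with $u_1-\theta\cdot x\to0$, so it is linear in $\theta$. By Schauder theory it is $C^1$ up to the boundary near $x_0$. The Neumann condition confines $\nabla u_1(x_0)$ to a hyperplane. Hence $\nabla u_1(x_0)=0$ for some unit vector $\theta$. This contradicts \eqref{eikonal}, since $\rho$ is bounded below.
\end{proof}

\section{Concluding remarks}

The existence of S-vanishing structures depends on both the equation and the geometry. Concentric layers stop at order one, for light and for sound. In three dimensions, no change of shape or anisotropy takes a sound-hard obstacle to order two. For light, bent wires provide rank-one couplings between electric and magnetic dipoles at distant points, and these remove every obstruction of finite order.

The construction is qualitative. It gives no useful bound, in terms of $N$, on the number of wires, the size of the cloak, the contrast, or the range of frequencies over which the gain is visible. As in \cite{AKLL2,AKLLY}, the materials are lossless and nondispersive, and some parameters lie below those of the background. The results therefore do not conflict with the bounds for causal dispersive cloaks.

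\appendix
\section{Explicit computation for a conducting ball}\label{app:ball}

Let $Y_{nm}$ be real orthonormal spherical harmonics, $n\ge1$. In terms of the spherical Bessel functions, put
\[
a_n(\zeta)=\frac{(2n+1)!!\,j_n(\zeta)}{\zeta^n},\qquad
b_n(\zeta)=-\frac{\zeta^{n+1}y_n(\zeta)}{(2n-1)!!}.
\]
These functions are even and entire. By their power series, for $|\zeta|\le1/2$ they differ from $1$ by at most $1/7$, and $|\zeta a_n'|,|\zeta b_n'|\le1/3$.

A scalar solution $w$ of the Helmholtz equation generates the TM field $(\curl\curl(xw),\omega\curl(xw))$. Exchanging the two components gives the TE field. A vacuum solution near the origin is a sum of such fields with $w=c\,a_n(\omega r)r^nY_{nm}$ \cite{CK}. The boundary condition on $r=\delta$ is met by adding $c\,k_n\,b_n(\omega r)r^{-n-1}Y_{nm}$ to $w$. For the TM and TE fields respectively, $k_n$ equals
\[
k_n^e=-\frac{\big(r^{n+1}a_n(\omega r)\big)'}{\big(r^{-n}b_n(\omega r)\big)'}\bigg|_{r=\delta},\qquad
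k_n^m=-\delta^{2n+1}\frac{a_n(\omega\delta)}{b_n(\omega\delta)}.
\]
Both are even and analytic for $|\omega|<1$, real for real $\omega$, and bounded by $C\delta^{2n+1}$.

Fix $s\le1/2$ such that the closed ball of radius $s$ lies in $O$, and let $\sigma_s$ be the surface measure on $|x|=s$. Put
\[
P^e_{nl}=(xY_{nl}\sigma_s,\ 0),\qquad P^m_{nl}=(0,\ xY_{nl}\sigma_s).
\]
The operator $x\times\nabla$ commutes with convolution by $g^s$. Hence, for $|x|>s$, the field $\cG^sP^e_{nl}$ is the TM field generated by
\[
g^s*(Y_{nl}\sigma_s)=\frac{s^{n+2}a_n(\omega s)}{2n+1}\,b_n(\omega r)\,r^{-n-1}Y_{nl}.
\]
For the regular TM field with coefficient $c$ we have $x\cdot E=n(n+1)w$. Its pairing with $P^e_{nl}$ is therefore $c\,n(n+1)s^{n+2}a_n(\omega s)$. The same statements hold for TE fields and $P^m_{nl}$. The response of the ball is thus
\[
R=\sum_{n\ge1}\sum_{l=-n}^n\frac{2n+1}{n(n+1)\,s^{2n+4}\,a_n(\omega s)^2}
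\Big(k_n^e\,P^e_{nl}\otimes P^e_{nl}+k_n^m\,P^m_{nl}\otimes P^m_{nl}\Big).
\]
Here $\Psi+\cG^sR\Psi$ represents the solution for $|x|>s$, and the series of added waves continues it to $\delta\le|x|\le s$. The form $R$ is admissible, and
\[
\|R\|\le C\sum_{n\ge1}(\delta/s)^{2n+1}=O(\delta^3).
\]
This proves \eqref{object} for the conducting ball.

\end{document}
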